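# Exact Structure of the Branch Cut of the Green Function in Schwarzschild Space-time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The frequency-domain Green function of a Schwarzschild black hole is discontinuous across the negative imaginary axis. Existing series evaluate this discontinuity at a given frequency, but its global behaviour has been inferred from asymptotics and numerics. We determine that behaviour for spins $s=0,1,2$ and every multipole $\ell$. We show that the branch cut strength is an elementary factor times an entire function, which is a Wronskian of the black hole *interior* and is given by geometrically convergent series. We prove that all zeros of this function are real and simple, and that their moduli interlace the integer multiples of the surface gravity. The zeros determine the strength through a product formula. We also prove that no quasinormal mode of the Regge–Wheeler equation lies anywhere on the cut. Finally, we prove that for $t>|r_*|+|r_*'|$ the quasinormal mode series and the branch cut integral converge absolutely and add up exactly to the $\ell$-mode of the retarded Green function.

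## I. Introduction

The retarded Green function of a black hole governs its response to perturbations and the self-force on a body orbiting it. Leaver [1] decomposed its multipole modes into a series over quasinormal modes (QNMs), an integral along a branch cut (BC) on the negative imaginary frequency axis (NIA), and a high-frequency arc. We write $\nu\equiv i\omega$, so that $\nu>0$ on the cut. The BC integrand is built from the BC strength $q(\nu)$ and a Wronskian $W$ evaluated on the cut.

The strength was first studied at small frequency [1], near the algebraically special frequency [2], numerically [3], and at large frequency [4,5]. Casals and Ottewill [6] then obtained series of confluent hypergeometric functions which converge on the whole cut. Their terms decay like $n^{-1-\nu}$, so that convergence is slow and degenerates as $\nu\to0$. Later methods use Mano–Suzuki–Takasugi series [7,8], conformal blocks [9], or the late coefficients of asymptotic series [10–12]. The first two involve an auxiliary exponent which solves a transcendental equation.

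To our knowledge, these methods have left three global questions open. The first is the location of the zeros of $q$ at finite frequency, whose spacing was observed in [6] to be roughly the surface gravity.

The second is whether $W$ can vanish on the cut, which would make the BC integrand singular. A zero can only occur where $q=0$ [2], and it has been argued that it requires a polynomial solution [13]. Batic, Dutykh and Sukaiti [14] recently found none for $s=\ell=2$ in a finite frequency window, and they stress that their evidence is not a proof.

The third is whether the QNMs and the BC together give the Green function exactly. The threshold time $|r_*|+|r_*'|$ is known from asymptotic and geometrical arguments [5,15], and the decomposition has been developed further and tested numerically [16,17]. A proof requires estimates on the arc which are uniform up to the cut, as well as an answer to the second question.

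In this paper we obtain the following results, for $s=0,1,2$ and all $\ell\ge s$.

1. The strength is $q=-2\pi(2\nu)^{-2\nu}Q(\nu)$, where $Q$ is entire. It is given by series which converge geometrically, uniformly down to $\nu=0$, and involve no auxiliary exponent. The outgoing solution and $W$ on the cut follow in closed form from $Q$, the Jaffé series and the outgoing solution on the *positive* imaginary axis (PIA).
2. The zeros of $Q$ are real and simple. Apart from $\nu=0$, they form a sequence with $k/2\le|x_k|\le(k+1)/2$, $k\geq1$. Exactly $\ell-s+\delta_{s2}$ of them are negative.
3. The Green function has no pole on the cut.
4. The QNM and BC contributions converge absolutely, and the arc contributes nothing, for $t>|r_*|+|r_*'|$.

Our derivation combines two known ideas. One is to read a Stokes multiplier from late coefficients [10–12]. The other is to continue solutions around $r=0$, as was done at large frequency in [4,18] and as we do at finite frequency. The two are linked here because the expansions at $r=0$ and $r=\infty$ obey the same recurrence relation, a coincidence related to the hidden symmetries of [19,20].

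Sec. II fixes the notation, and Secs. III and IV give the series and the properties of their coefficients. Result 1 is derived in Sec. V, and its large-frequency limit in Sec. VI. Results 2, 3 and 4 are proved in Secs. VII, VIII and IX respectively. The Appendix contains an estimate of three Wronskians. We use units $c=G=2M=1$, in which the surface gravity is $1/2$.

## II. Branch Cut

Scalar, electromagnetic and axial gravitational perturbations obey

$$w''=(\nu^2+V)w,\qquad V=\Big(1-\frac1r\Big)\Big[\frac{\lambda}{r^2}+\frac{1-s^2}{r^3}\Big],\qquad \lambda\equiv\ell(\ell+1). \tag{2.1}$$

A prime denotes $d/dr_*$, with $r_*=r+\ln(r-1)$, and $W[w_1,w_2]\equiv w_1w_2'-w_2w_1'$. For $\operatorname{Re}\nu<0$, let $f\sim e^{-\nu r_*}$ at the horizon and $g\sim e^{\nu r_*}$ at infinity. With $W\equiv W[g,f]$ and $c>0$,

$$G^{ret}_\ell(r,r';t)=\lim_{R\to\infty}\frac1{2\pi i}\int_{-c-iR}^{-c+iR}G\,e^{-\nu t}d\nu,\qquad G=\frac{f(r_<)\,g(r_>)}{W}. \tag{2.2}$$

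We denote by $g_\pm$, $W_\pm$ and $G_\pm$ the continuations into $\operatorname{Re}\nu\geq0$ through $\pm\operatorname{Im}\nu>0$. On the cut $g_-=g_+^*$, and the strength $q$ and the BC modes $\Delta G$ are given by [6]

$$g_+-g_-=iq\,\tilde g,\qquad \Delta G\equiv G_+-G_-=-2i\nu\,q\,\frac{f(r)f(r')}{|W_+|^2}. \tag{2.3}$$

Throughout, a tilde reverses the frequency: $\tilde A(\nu)\equiv A(-\nu)$. For $\nu>0$, therefore, $\tilde f$ and $\tilde g$ are the solutions on the PIA.

We use three standard facts [21,22].

**(a)** The solution $g$ is holomorphic in $\ln\nu$. For $\nu>0$, the large-$r$ asymptotic series of $\tilde g$ holds in closed subsectors of $|\arg r|<3\pi/2$, and that of $g_+$ in closed subsectors of $|\arg r-\pi|<3\pi/2$.

**(b)** The potential is positive and integrable in $r_*$. Hence $\tilde W\ne0$ for $\operatorname{Re}\nu\ge0$, $\nu\neq0$. As $|\nu|\to\infty$ in that half-plane, $e^{-\nu r_*}\tilde f$, $e^{\nu r_*}\tilde g$ and $\tilde W/(2\nu)$ are all $1+O(1/\nu)$.

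**(c)** The function $r_*(V-\lambda/r_*^2)$ is integrable at infinity. Hence, as $\nu\to0$ in that half-plane, $\nu^\ell\tilde g$ converges with its derivative to a nonzero static solution $g_0=O(r^{-\ell})$.

The static limit $f_0$ of $f$ is increasing and convex in $r_*$, and so unbounded. It follows that $W[g_0,f_0]\ne0$.

Since $W[f,\tilde f]=2\nu$, we may define scattering coefficients by

$$\tilde g=\alpha f+\beta\tilde f,\qquad \alpha=\frac{\tilde W}{2\nu},\qquad \beta=-\frac{W[\tilde g,f]}{2\nu},\qquad b\equiv\beta\sin2\pi\nu . \tag{2.4}$$

The poles of $f$ are simple and lie at $2\nu\in\mathbb N$ (see below), so $b$ has no poles on the cut.

## III. Series representations for the radial solutions

We will need the interior tortoise coordinate $\rho\equiv r+\ln(1-r)$, which is holomorphic off $[1,\infty)$. Continuation from $r>1$ into the half-plane $\pm\operatorname{Im}r>0$ gives $r_*=\rho\pm i\pi$.

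### A. Series for $f$

The Jaffé series [6,23] can be written as

$$f=\Gamma(1-2\nu)\,e^{-\nu r_*}\big(re^{r-1}\big)^{2\nu}S(r),\qquad S=\sum_{n\ge0}\frac{D_n}{n!\,\Gamma(n+1-2\nu)}\Big(1-\frac1r\Big)^n, \tag{3.1}$$

where $D_0=1$ and, with $m\equiv2\nu-n$,

$$D_{n+1}=\big[2m(m-1)+\lambda+1-s^2\big]D_n+nm(m^2-s^2)D_{n-1}. \tag{3.2}$$

The sum $S$ is entire in $\nu$ and converges for $|1-1/r|<1$, a region which includes $1/2<r<1$. Replacing $r_*$ by $\rho$ in Eq. (3.1) therefore defines an interior solution $F\sim e^{-\nu\rho}$, with $W[F,\tilde F]=2\nu$.

### B. Series at $r=\infty$ and at $r=0$

The substitution $w=e^{\pm\nu r_*}\Phi$, or $w=e^{\pm\nu\rho}\Phi$, turns Eq. (2.1) into $\mathcal L_\pm\Phi=0$, where

$$\mathcal L_\pm r^j=[j(j-1)-\lambda]r^j-[(j-1)^2-s^2]r^{j-1}\pm2\nu j\,r^{j+1}. \tag{3.3}$$

Let $d_n\equiv n(n+1)-\lambda$. The asymptotic series at infinity is then

$$g\sim e^{\nu r_*}\sum_{n\ge0}\frac{a_n}{r^n},\qquad a_n=\frac{p_n}{n!\,(2\nu)^n},\qquad p_{n+1}=d_np_n-2\nu\,n(n^2-s^2)p_{n-1}, \tag{3.4}$$

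with $p_0=1$. The last term vanishes at $n=s$. Hence the polynomial $p\equiv p_s$ divides every $p_n$ with $n\ge s$. Explicitly,

$$p=1,\quad-\lambda,\quad6(\nu+\nu_{AS})\qquad\text{for }s=0,1,2, \tag{3.5}$$

where $\nu_{AS}=\lambda(\lambda-2)/6$ is the algebraically special frequency.

Let $u$ be the solution with $u\sim r^{1+s}/(2s)!$ at $r=0$. It is even in $\nu$ and holomorphic in $r$ off $[1,\infty)$. Eq. (3.3) gives

$$u=e^{-\nu\rho}\sum_{n\ge s}c_nr^{n+1},\qquad[(n+1)^2-s^2]c_{n+1}=d_nc_n-2\nu n\,c_{n-1}. \tag{3.6}$$

This recurrence is solved by the same polynomials as Eq. (3.4):

$$c_n=\frac{p_n}{p\,(n-s)!\,(n+s)!}. \tag{3.7}$$

### C. Series for the interior Wronskian

We define

$$J\equiv W[u,F],\qquad E\equiv\frac{e^{2\nu}J}{\Gamma(1-2\nu)},\qquad Q\equiv pE. \tag{3.8}$$

The functions $E$ and $Q$ are entire, and real for real $\nu$. By evenness, $u=e^{\nu\rho}U$ with $U=\sum_n\tilde c_nr^{n+1}$. Together with Eq. (3.1) this gives, for any $1/2<r<1$,

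$$Q=p\,(re^r)^{2\nu}\Big[\Big(1-\frac1r\Big)\Big(U\frac{dS}{dr}-S\frac{dU}{dr}\Big)-\frac{2\nu}{r^2}US\Big]. \tag{3.9}$$

Both power series have radius of convergence at least one. At $r=2/3$ their arguments are $2/3$ and $-1/2$. By Cauchy's estimate, the error after $n$ terms is $O(\theta^n)$ for any $\theta>2/3$, uniformly on bounded sets of complex $\nu$.

### D. Large-$n$ asymptotics

We have $2\nu u=\tilde JF-J\tilde F$. For $2\nu\notin\mathbb Z$, the part of $e^{\nu\rho}u$ which is singular at $r=1$ is therefore $-(J/2\nu)e^{2\nu}(1-r)^{2\nu}[1+O(1-r)]$. Darboux's method [21] gives $n^{1+2\nu}c_n\to E$, that is,

$$Q(\nu)=\lim_{n\to\infty}\frac{n^{1+2\nu}p_n}{(n!)^2}. \tag{3.10}$$

The convergence is uniform on compact sets avoiding $2\nu\in\mathbb Z$. Since the terms and $Q$ are entire, the maximum principle makes it uniform on all compact sets.

The polynomial $p_n$ is a tridiagonal determinant with diagonal $d_0,\dots,d_{n-1}$, and $d_\ell=0$. For $n\ge\ell+2$ and to first order in $\nu$,

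$$p_n=-2\nu\Big[\frac{\ell(\ell^2-s^2)}{d_{\ell-1}}+\frac{(\ell+1)((\ell+1)^2-s^2)}{d_{\ell+1}}\Big]\prod_{\substack{0\le j<n\\ j\ne\ell}}d_j=(-1)^{\ell+1}(n-\ell-1)!\,(n+\ell)!\,\nu ,$$

where the first fraction is absent for $\ell=0$. Hence

$$Q=(-1)^{\ell+1}\nu+O(\nu^2). \tag{3.11}$$

## IV. Jaffé series coefficients

Let $\nu=k/2$ with $k\in\mathbb N$. The terms of $S$ with $n<k$ then vanish, and the remaining series has the other Frobenius exponent at the horizon. Comparing leading terms gives

$$\hat f\equiv\frac{f}{\Gamma(1-2\nu)}=\frac{e^{-k}D_k}{k!}\,\tilde f,\qquad E=(-e)^kD_k\,\tilde E . \tag{4.1}$$

The sign in the second relation arises because $1-1/r<0$ in the interior.

The sign of $D_k$ follows from Eq. (3.2), where $m$ runs from $k$ down to $1$ and $\lambda+1-s^2>0$. For $s=0,1$ the first coefficient is always positive and the second non-negative, so $D_k>0$.

For $s=2$ and $k\ge2$, the same reasoning gives $D_{k-2}>0$. The last two steps are

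$$D_{k-1}=(\lambda+1)D_{k-2},\qquad D_k=(\lambda-3)D_{k-1}-3(k-1)D_{k-2}=\tilde p\,D_{k-2}.$$

For $s=2$ and $k=1$, we have $D_1=\lambda-3=\tilde p/(\lambda+1)$. Thus $p\tilde pD_k\ge0$ for all spins, and $D_k$ vanishes only for $s=2$ at $\nu_{AS}$. That zero is the cancellation of a pole of $f$ found in [2].

We now introduce the even entire function $H\equiv Q\tilde Q$. At $\nu=k/2$ it equals $(-e)^kp\tilde pD_k\tilde E^2$, and so

$$(-1)^kH(k/2)\ge0,\qquad\text{with equality only if}\quad Q(k/2)=Q(-k/2)=0. \tag{4.2}$$

Indeed, equality requires either $\tilde E=0$ or $\tilde p=D_k=0$, and in both cases Eq. (4.1) gives $E=0$.

## V. Calculation of $g$ and the BC strength

We first take $\nu>0$, with $2\nu\notin\mathbb N$ and $\tilde Q\ne0$. Let $z_\pm$ be the continuation of $e^{\pm i\pi\nu}\tilde g$ into $\pm\operatorname{Im}r\ge0$, and let $y$ be the continuation of $e^{-i\pi\nu}g_+$ into $\operatorname{Im}r\ge0$. By (a), $z_\pm\sim e^{-\nu\rho}$ and $y\sim e^{\nu\rho}$ in these half-planes. On $0<r<1$, Eq. (2.4) gives

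$$z_\pm=\alpha F+\beta e^{\pm2\pi i\nu}\tilde F,\qquad Z_\pm\equiv W[u,z_\pm]=\alpha J+\beta e^{\pm2\pi i\nu}\tilde J. \tag{5.1}$$

### A. Continuation around $r=\infty$

On the negative real axis $W[z_\pm,y]=2\nu$. Hence, for some constant $\sigma$,

$$z_+-z_-=i\sigma y\qquad(r<0). \tag{5.2}$$

Apply Cauchy's theorem to $r^{n-1}e^{\nu r_*}\tilde g$ on the annulus $2<|r|<R$, slit along the negative axis. By (a), the outer circle contributes $2\pi i\tilde a_n$ as $R\to\infty$. Thus

$$\tilde a_n=-\frac{\sigma}{2\pi}\int_{-\infty}^{-2}r^{n-1}e^{\nu\rho}y\,dr+O(2^n)=\frac{\Gamma(n+2\nu)}{(-2\nu)^n}\Big[\frac{\sigma}{2\pi}(2\nu)^{-2\nu}+o(1)\Big],$$

where we used $e^{\nu\rho}y=e^{-2\nu|r|}|r|^{2\nu}[1+O(1/r)]$. Comparison with Eqs. (3.4) and (3.10) gives

$$\sigma=2\pi(2\nu)^{2\nu}\tilde Q=\frac{\pi p\tilde p\tilde J}{\nu N},\qquad N\equiv p\,\Gamma(2\nu)\Big(\frac e{2\nu}\Big)^{2\nu}. \tag{5.3}$$

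### B. Continuation around $r=0$

A second solution at the origin is $v=\kappa u\ln r+e^{-\nu\rho}\sum_{n\ge-s}v_nr^{n+1}$. For $s=0$ we take $\kappa=1$, and then $W[u,v]=-1$.

For $s=1,2$ we take $v_{-s}=1$, and then $W[u,v]=1/(2s-1)!$. The coefficients up to $v_{s-1}$ obey the recurrence (3.6), and the next order of Eq. (3.3) gives

$$\kappa=(2s-1)!\,\big[d_{s-1}v_{s-1}-2\nu(s-1)v_{s-2}\big].$$

For $s=1$ we find $v_0=\lambda$ and $\kappa=-\lambda^2$. For $s=2$ we find $v_{-1}=(\lambda-2)/3$, $v_0=\tilde p/12$, $v_1=\lambda v_0/3$ and $\kappa=-p\tilde p/6$.

In all three cases $\kappa=-p\tilde p\,W[u,v]$. A clockwise circuit of the origin therefore acts on any solution as

$$w\mapsto w+2\pi i\,p\tilde p\,W[u,w]\,u. \tag{5.4}$$

### C. Results

Continue Eq. (5.2) through the upper half-plane to $0<r<1$. The solution $z_-$ reached the negative axis from below, so it thereby completes a clockwise circuit. Eqs. (5.1) and (5.4) give

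$$\sigma y=2b\tilde F-2\pi p\tilde p\,Z_-u\qquad(0<r<1). \tag{5.5}$$

Now take the Wronskian with $\tilde F$, noting that $W[y,\tilde F]=e^{-2\pi i\nu}W[g_+,\tilde f]$. By Eq. (5.3), the factor $p\tilde p\tilde J$ cancels between the two sides. Including the complex conjugate relation, we obtain

$$W[g_\pm,\tilde f]=2\nu\gamma_\pm,\qquad\gamma_\pm\equiv-Ne^{\pm2\pi i\nu}Z_\mp=-N\big(\alpha Je^{\pm2\pi i\nu}+\beta\tilde J\big). \tag{5.6}$$

Together with $W[\tilde g,g_\pm]=2\nu$, this determines $g_\pm$. Using also $\alpha f=\tilde g-\beta\tilde f$, we find

$$g_\pm=\frac{\tilde f+\gamma_\pm\tilde g}{\alpha},\qquad W_\pm=-\frac{2\nu}{\alpha}\,(1+\beta\gamma_\pm). \tag{5.7}$$

It follows that $iq=(\gamma_+-\gamma_-)/\alpha=-2iNJ\sin2\pi\nu$. The reflection formula for the $\Gamma$-function then gives

$$q(\nu)=-2\pi\,(2\nu)^{-2\nu}\,Q(\nu). \tag{5.8}$$

We will need two further identities. The first follows from Eq. (5.1), and the second is the Wronskian of Eq. (5.5) with $z_+$:

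$$Z_+-Z_-=2ib\tilde J,\qquad 2\nu\alpha b=\nu\sigma-\pi p\tilde p\,Z_+Z_- . \tag{5.9}$$

By analytic continuation, Eqs. (5.5)–(5.9) hold throughout $\operatorname{Re}\nu\ge0$, $\nu\neq0$, as identities between meromorphic functions.

Eqs. (5.7), (5.8) and (3.9) are Result 1. All low-frequency logarithms in $q$ sum to the factor $(2\nu)^{-2\nu}$, and the remaining power series converges on the whole cut. Its first term, Eq. (3.11), reproduces the known limit $q\sim(-1)^\ell2\pi\nu$ [1,7].

The only solution at infinity still required is $\tilde g$. By the large-$n$ estimates of [6], the terms of its series decay like $\exp[-2\sqrt{2\nu n}(\sqrt r-1)]$ up to powers of $n$. No algebraically convergent series remains in the BC modes.

## VI. Large-frequency asymptotics

We write $A\simeq B$ if $A/B\to1$ as $|\nu|\to\infty$, uniformly in $\operatorname{Re}\nu\ge0$. In the Appendix we prove that

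$$\tilde J\simeq\frac{2^{s+1}\Gamma(1+s/2)}{\sqrt\pi\,(2s)!}\,\nu^{(1-s)/2},\qquad Z_\pm\simeq-(\pm i)^{1+s}\tilde J. \tag{6.1}$$

Also $\alpha\simeq1$ by (b), and $N\simeq p\sqrt{\pi/\nu}$ by Stirling's formula. Let $\epsilon\equiv(-1)^{s/2}$ and $\eta\equiv\lambda\sqrt{\pi/\nu}$. Eqs. (5.3), (5.6) and (5.9) give

$$\begin{aligned}s=0,2:&\qquad\sigma\simeq2\epsilon,&&b\simeq-\epsilon,&&\gamma_\pm\simeq\mp2i\epsilon\,e^{\pm2\pi i\nu},\\ s=1:&\qquad\sigma\simeq-\eta,&&b\simeq-\eta/2,&&\gamma_\pm\simeq\eta\,e^{\pm2\pi i\nu}.\end{aligned} \tag{6.2}$$

For $s=1$, the value of $b$ comes from the second identity in Eq. (5.9). Consequently

$$q=\begin{cases}-4\epsilon\,\big[\cos2\pi\nu+o(e^{2\pi|\operatorname{Im}\nu|})\big],&s=0,2,\\ 2\eta\,\big[\sin2\pi\nu+o(e^{2\pi|\operatorname{Im}\nu|})\big],&s=1.\end{cases} \tag{6.3}$$

On the cut these are the leading terms found in [4,5]. The next sections rely on their uniformity in the closed half-plane.

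## VII. Zeros of the BC strength

In this section we show the following. *All complex zeros of $Q$ are real and simple. They consist of $\nu=0$ and a sequence $x_1,x_2,\dots$ with*

$$\frac k2\le|x_k|\le\frac{k+1}2 . \tag{7.1}$$

*Exactly $L\equiv\ell-s+\delta_{s2}$ of the $x_k$ are negative, and these satisfy $|x_k|<4\lambda^2$.*

### A. Reality and interlacing

Eqs. (5.3) and (5.8) give $H=-q\sigma/(4\pi^2)$. Therefore

$$H=\begin{cases}\dfrac2{\pi^2}\big[\cos2\pi\nu+o(e^{2\pi|\operatorname{Im}\nu|})\big],&s=0,2,\\[2mm] \dfrac{\lambda^2}{2\pi\nu}\big[\sin2\pi\nu+o(e^{2\pi|\operatorname{Im}\nu|})\big],&s=1.\end{cases} \tag{7.2}$$

Since $H$ is even, this holds in every direction.

On the circles $|\nu|=R_n\equiv n/2+1/8$, both $|\cos2\pi\nu|$ and $|\sin2\pi\nu|$ exceed a fixed positive multiple of $e^{2\pi|\operatorname{Im}\nu|}$. Each of $\cos2\pi\nu$ and $\nu^{-1}\sin2\pi\nu$ has $2n$ zeros inside. By Rouché's theorem, $H$ has exactly $2n$ zeros in $|\nu|<R_n$ for all large $n$, counted with multiplicity.

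We can exhibit all of them. For each $k\ge1$, choose a zero $h_k$ of $H$ in $[k/2,(k+1)/2]$ as follows. If an endpoint is a zero, choose such an endpoint. Otherwise $H$ changes sign on the interval by Eq. (4.2), and we choose an interior zero. A point can be chosen twice only if it is an endpoint, in which case it is a multiple zero by Eq. (4.2).

The origin is a double zero by Eq. (3.11). Hence

$$0,\ 0,\ \pm h_1,\ \dots,\ \pm h_{n-1}$$

is a list of $2n$ zeros in the disc, none repeated beyond its multiplicity. It must be the complete list, with the exact multiplicities.

Every zero of $H$ is therefore real. It is simple unless $2\nu\in\mathbb Z$, in which case it is double and $Q$ and $\tilde Q$ each vanish once. It follows that the zeros of $Q$ are simple, and that the nonzero ones are $x_k=\pm h_k$ with one sign for each $k$. This proves Eq. (7.1).

### B. Negative zeros

For $s=2$, the factor $p$ contributes the zero $-\nu_{AS}$, and $\nu_{AS}<4\lambda^2$. It remains to count the zeros of $E$.

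For $\mu>0$, the condition $E(-\mu)=0$ says that $u$ behaves as $(1-r)^\mu$ at the horizon. In terms of $\phi=u/r$, it says that $\Lambda=\lambda$ is an eigenvalue of

$$-\frac d{dr}\Big[r(1-r)\frac{d\phi}{dr}\Big]+\Big[\frac{s^2}r+\frac{\mu^2r^3}{1-r}\Big]\phi=\Lambda\phi \tag{7.3}$$

on $L^2(0,1)$, with the Friedrichs conditions $\phi\sim r^s$ and $\phi\sim(1-r)^\mu$. These are the interior bound states of [24,25]. Their number was found in [25], and we include a short derivation.

The eigenvalues $\Lambda_j(\mu)$, $j\ge0$, are continuous and strictly increasing in $\mu$. Replacing $r^3$ by $0$ or by $1$ gives an equation solved by Jacobi polynomials, so the min-max principle yields

$$(s+j)(s+j+1)<\Lambda_j(\mu)\le(s+j+\mu)(s+j+\mu+1). \tag{7.4}$$

Thus $\Lambda_j>\lambda$ for all $\mu$ if $j\ge\ell-s$, whereas $\Lambda_j<\lambda$ for small $\mu$ if $j<\ell-s$. In the latter case $\lambda\ge2$.

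For the normalized ground state, expand the non-negative integral of $r(1-r)[d\phi/dr+2\lambda\phi/(1-r)]^2$ and integrate the cross term by parts. This gives

$$\Lambda_0-\lambda\ge\int_0^1\frac{\lambda-(4\lambda^2+\lambda)r+\mu^2r^3}{1-r}\,\phi^2\,dr .$$

The numerator is at least $\lambda-2(4\lambda^2+\lambda)^{3/2}/(3\sqrt3\,\mu)$, which is positive for $\lambda\geq2$ and $\mu\ge4\lambda^2$. Each of the lowest $\ell-s$ eigenvalues therefore crosses $\lambda$ exactly once, at some $\mu<4\lambda^2$. This completes the count.

### C. Consequences on the cut

The positive $x_k$ are the zeros $\nu_1<\nu_2<\dots$ of $q$, and $q$ changes sign at each of them. They satisfy

$$\frac k2\le\nu_k\le\frac{k+L+1}2\quad\text{for all }k,\qquad\nu_k\ge\frac{k+L}2\quad\text{if }\nu_k>4\lambda^2. \tag{7.5}$$

For $\ell=s=0$ and $\ell=s=1$, there is exactly one zero in each open interval $(k/2,(k+1)/2)$, $k\ge1$, and no other. For $\ell=s=2$ the same holds, except that the intervals $k=7,8$ contain none and their common endpoint $\nu_{AS}=4$ is a zero. For $s=2$ and every $\ell$, Eq. (4.1) shows that $\nu_{AS}$ is one of the simple zeros.

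### D. Product formula

By Sec. VI, $Q$ has order at most one. Since $1/x_k-2/k=O(k^{-2})$, Hadamard's theorem gives

$$Q=(-1)^{\ell+1}\nu e^{C\nu}\Pi(\nu),\qquad\Pi\equiv\lim_{n\to\infty}n^{2\nu}\prod_{k\le n}\Big(1-\frac\nu{x_k}\Big),$$

with $C$ real. To find $C$, let $\mu\to+\infty$ in

$$\Gamma(1+2\mu)\,\Pi(-\mu)=\prod_{k\geq1}\frac{1+\mu/x_k}{1+2\mu/k}.$$

All but finitely many factors lie between $[1+2\mu/(k+1)]/[1+2\mu/k]$ and $1$, and the others tend to nonzero constants. The lower bounds telescope, so the modulus of the product lies between constant multiples of $1/\mu$ and $1$.

On the other hand, $\Gamma(1+2\mu)Q(-\mu)$ behaves as $e^{-2\mu}$ times a power of $\mu$, by Eqs. (3.8) and (6.1). Hence $C=2$, and

$$q(\nu)=(-1)^\ell\,2\pi\nu\lim_{n\to\infty}\Big(\frac{en}{2\nu}\Big)^{2\nu}\prod_{k=1}^n\Big(1-\frac\nu{x_k}\Big). \tag{7.6}$$

## VIII. Calculation of the Wronskian and the BC modes

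### A. Absence of poles on the cut

We now show that *the ingoing and outgoing solutions are linearly independent at every $\nu>0$.*

For $s=2$ and $\nu=\nu_{AS}$, this is a result of Maassen van den Brink [2]: the singularity of $f$ is removable there, and $W\ne0$. At any other $\nu>0$, the solution $\hat f=f/\Gamma(1-2\nu)$ is real, and it is nonzero by Sec. IV.

Suppose that $g_+\propto\hat f$. Since $e^{-\nu r_*}g_+\to1$, the constant of proportionality is real. Then $g_+=g_-$, so $q=0$. Since $p\neq0$, Eq. (5.8) gives $E=0$. We distinguish two cases.

- **Case $2\nu\notin\mathbb N$.** Here $J=0$, so $u\propto F$. By assumption also $y\propto F$. Eq. (5.5) then forces $b=0$, and so $\beta=0$. Eq. (5.7) gives $W_+=-2\nu/\alpha\ne0$, a contradiction.

- **Case $2\nu=k\in\mathbb N$.** Here $D_k\ne0$, so Eq. (4.1) gives $g_+\propto\tilde f$ and $\tilde E=0$. The first relation implies $Z_-=0$, by Eq. (5.6). The second implies $u\propto\tilde F$, so that $Z_-$ is a nonzero multiple of $\tilde W$. This contradicts (b).

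The same conclusion holds for $g_-$ by conjugation. Thus $G_\pm$ and $\Delta G$ are analytic at every point of the cut.

### B. Size of the BC modes

Let

$$\psi\equiv\tilde g\sin2\pi\nu-b\tilde f,\qquad K_\pm\equiv\sin2\pi\nu+b\gamma_\pm.$$

Eqs. (2.2)–(2.4) and (5.7) give the exact expressions

$$G_\pm=-\frac{\psi(r_<)\,(\tilde f+\gamma_\pm\tilde g)(r_>)}{2\nu\alpha K_\pm},\qquad\Delta G=-\frac{iq}{2\nu}\,\frac{\psi(r)\psi(r')}{|K_+|^2}. \tag{8.1}$$

For $s=0,2$, Eq. (6.2) gives $|K_+|^2=1+3\cos^22\pi\nu+o(1)$ on the cut.

For $s=1$ the QNMs approach the cut, and a finer bound is needed. Write $\gamma_+=|\gamma_+|e^{i(2\pi\nu+\delta)}$ with $\delta=\arg Z_-$. Eq. (5.9) gives $\operatorname{Im}Z_-=-b\tilde J$, so $\delta\simeq\eta/2$, while $|b\gamma_+|\simeq\eta^2/2$. If $|\sin2\pi\nu|\ge\eta^2$, then $|K_+|\ge\eta^2/3$ for large $\nu$. Otherwise,

$$|\operatorname{Im}K_+|=|b\gamma_+|\,|\sin(2\pi\nu+\delta)|\simeq\eta^3/4 .$$

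In either case $1/K_+=O(\nu^{3/2})$.

With $T\equiv|r_*|+|r_*'|$, we conclude that for all three spins

$$\Delta G=O\big(\nu^{3/2}e^{\nu T}\big),\qquad\nu\to+\infty. \tag{8.2}$$

## IX. Retarded Green function

We finally show that, *for any $r,r'>1$ and $t>T$,*

$$G^{ret}_\ell=-\sum_{\rm QNM}\operatorname{Res}\big[Ge^{-\nu t}\big]+\frac1{2\pi i}\int_0^\infty\Delta G\,e^{-\nu t}\,d\nu, \tag{9.1}$$

*where both the series and the integral converge absolutely.*

We begin at the branch point. Let $\nu\to0$ with $\operatorname{Re}\nu\ge0$. By (c), $1/\alpha\to0$ and $\beta/\alpha\to-1$. By Eq. (3.11), $NJ\to(-1)^{\ell+1}/2$ and $N\tilde J\to(-1)^\ell/2$. Eq. (5.6) then gives $\gamma_\pm/\alpha\to(-1)^\ell$, and Eq. (5.7) gives $\nu^\ell g_\pm\to(-1)^\ell g_0$.

Hence $G$ tends to $f_0(r_<)g_0(r_>)/W[g_0,f_0]$ from every direction in the cut plane, the left half-plane being covered directly by (c). Poles do not accumulate at the origin, and a small circle around it contributes nothing. Together with Sec. VIII, this also proves that the integral in Eq. (9.1) converges absolutely.

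We turn to large frequencies, where by conjugation it suffices to treat $G_+$. In the region $\operatorname{Re}\nu\ge0$, $\operatorname{Im}\nu\ge-1$, Eq. (6.2) shows that $b$ and $\gamma_+$ are bounded at large $|\nu|$, and that

$$K_+=K^0+o(1),\qquad K^0\equiv\frac i2\big[e^{-2\pi i\nu}+(1+2\cos\pi s)e^{2\pi i\nu}\big].$$

The zeros of $K^0$ are the highly-damped frequencies of [18]. They lie at $n/2+1/4+i\ln3/(4\pi)$ for $s=0,2$, and at $n/2$ for $s=1$.

Remove a disc of radius $1/16$ about each zero. Outside these discs, $|K^0|$ exceeds a fixed positive multiple of $e^{2\pi\operatorname{Im}\nu}$. By (b), $\psi(r)=O(e^{2\pi\operatorname{Im}\nu+|r_*|\operatorname{Re}\nu})$. Eq. (8.1) therefore gives, uniformly outside the discs,

$$G_+e^{-\nu t}=O\big(|\nu|^{-1}e^{-(t-T)\operatorname{Re}\nu}\big). \tag{9.2}$$

By Rouché's theorem, each distant disc contains exactly one zero of $K_+$, and hence at most one pole. Integrating Eq. (9.2) around the $n$-th disc bounds its residue by $O(n^{-1}e^{-(t-T)n/2})$. Only finitely many poles lie in any bounded part of the cut plane, because $G_\pm$ continue meromorphically across the cut. The QNM series thus converges absolutely.

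Now close the contour of Eq. (2.2) with two horizontal segments from $-c\pm iR_n$ to $\pm iR_n$, the two quarter-circles $|\nu|=R_n$ in the right half-plane, and the two sides of the cut. By Sec. VIII, no pole lies on the cut. The segments contribute $O(1/R_n)$ by (b). The quarter-circles avoid the discs for large $n$, so their contribution tends to zero by Eq. (9.2) and Jordan's lemma. The residue theorem gives Eq. (9.1).

The threshold cannot be lowered, in agreement with [5,15]. On the intervals $[n+1/16,\,n+1/8]$ with $n$ large, Eqs. (6.2), (6.3) and (8.1) show that $i\Delta G$ has constant sign and that its modulus exceeds $e^{\nu T}$ times a fixed power of $\nu$. The BC integral therefore diverges for $t<T$.

## X. Discussion

We have shown that the Schwarzschild branch cut is controlled by a single entire function, which is a connection coefficient between the singularity and the horizon. Its positive zeros are the zeros of the BC strength. Its negative zeros are the interior bound states, together with $-\nu_{AS}$ for $s=2$. The moduli of the two families jointly interlace the multiples of the surface gravity, so each bound state accounts for one missing zero of $q$. This turns the approximate spacing seen in [6] into a statement valid on the whole cut.

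The absence of poles on the cut proves, for all $\ell$ and all frequencies, what the on-cut scans of [14] indicated in one case. Purely imaginary eigenvalues produced by a discretization of Eq. (2.1) can therefore never be exact QNM frequencies.

Our estimates hold at fixed $\ell$ and fixed radii. An application to the self-force would require control of the sum over $\ell$, which we have not addressed. Result 3 concerns axial gravitational perturbations: the Zerilli equation does have a QNM at $\nu_{AS}$ [2].

In Kerr space-time, we expect the argument of Sec. V to have an analogue with the Cauchy horizon in place of $r=0$. Secs. IV, VII and VIII use the reality of the radial equation on the cut, however, and this is generally lost with rotation.

## Appendix: Wronskians at large frequency

Here we prove Eq. (6.1). Consider three curves issuing from $r=0$: the interval $(0,1)$, and

$$\mathcal C_\pm:\quad r=1-\theta\cot\theta\pm i\theta,\qquad0<\theta<\pi .$$

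On $\mathcal C_\pm$, the coordinate $\rho=1-\theta\cot\theta+\ln(\theta/\sin\theta)$ is real and increases from $0$ to $\infty$. We parametrize each of the three curves by $x=|\rho|$.

As $x\to0$ we have $r\sim\chi\sqrt{2x}$, where $\chi=1$ on the interval and $\chi=\pm i$ on $\mathcal C_\pm$. On each curve $x^2V$ is bounded, and it tends to $(s^2-1)/4$ as $x\to0$. The solution $w$ with $e^{\nu x}w\to1$ as $x\to\infty$ is $\tilde F$ on the interval and $z_\pm$ on $\mathcal C_\pm$.

Put $\xi=|\nu|x$ and $\tau=\nu/|\nu|$. The function $\Psi=e^{\nu x}w$ satisfies

$$\Psi(\xi)=1+\int_\xi^\infty\frac{1-e^{-2\tau(\xi'-\xi)}}{2\tau}\,\frac{V}{|\nu|^2}\,\Psi(\xi')\,d\xi' .$$

For $\operatorname{Re}\tau\ge0$, the kernel and its $\xi$-derivative are bounded by one. By dominated convergence, $V/|\nu|^2\to(s^2-1)/(4\xi^2)$ in $L^1(1,\infty)$. By Gronwall's inequality, $w$ and $dw/d\xi$ converge at $\xi=1$, uniformly in $\tau$, to the values for the limiting potential:

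$$w\to\sqrt{2\tau\xi/\pi}\;K_{s/2}(\tau\xi). \tag{A1}$$

In this appendix, $K_{s/2}$ and $I_{s/2}$ are modified Bessel functions.

For $u$, set $r=\varepsilon\zeta$ with $\varepsilon=|\nu|^{-1/2}$. Then $\phi=u/r$ obeys

$$\frac d{d\zeta}\Big[\zeta(1-\varepsilon\zeta)\frac{d\phi}{d\zeta}\Big]=\Big[\frac{s^2}\zeta+\frac{\tau^2\zeta^3}{1-\varepsilon\zeta}-\varepsilon\lambda\Big]\phi .$$

The exponents at $\zeta=0$ are fixed, and the coefficients are analytic in $(\varepsilon,\tau)$. The normalized Frobenius solution with exponent $s$ therefore converges as $\varepsilon\to0$, locally uniformly in $\zeta$ and uniformly in $\tau$. Near $\xi=1$ this gives, together with the derivative,

$$|\nu|^{(1+s)/2}u\to\chi^{1+s}\,\frac{2^{s+1/2}\Gamma(1+s/2)}{(2s)!}\,\tau^{-s/2}\sqrt\xi\;I_{s/2}(\tau\xi). \tag{A2}$$

The $\xi$-Wronskian of $\sqrt\xi I_{s/2}(\tau\xi)$ and $\sqrt\xi K_{s/2}(\tau\xi)$ is $-1$. Moreover, $d/d\rho=-|\nu|\,d/d\xi$ on the interval and $d/d\rho=+|\nu|\,d/d\xi$ on $\mathcal C_\pm$. Evaluating $W[u,w]$ at $\xi=1$ with Eqs. (A1) and (A2) gives Eq. (6.1).
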